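\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Desingularization of catenoidal stacks]{Desingularization and geometric convergence results for catenoidal stacks in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A catenoidal stack is a chain of coaxial catenoidal annuli in the unit ball of $\R^3$. Consecutive pieces meet on the unit sphere at equal angles, and the chain terminates at each end with a flat disk or with a free boundary circle. We show that a stack is determined by its numbers of creases and of boundary circles, and that every stack is a limit of embedded free boundary minimal surfaces of genus zero. In particular, we desingularize the critical drum and the cake stand, two cases recorded as open by Chen and Osting. The surfaces are equivariant maximizers of the first Steklov eigenvalue. We also estimate the rate of convergence of their areas and describe the concentration of their total curvature.
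\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The unit ball $B^3\subset\R^3$ is now known to contain a great many embedded free boundary minimal surfaces, even of genus zero. Two methods are particularly relevant here. Gluing starts from a singular configuration and produces nearby smooth surfaces, as in the work of Folha, Pacard and Zolotareva \cite{FPZ}, Kapouleas and Li \cite{KL}, Kapouleas and Zou \cite{KZ}, and Carlotto, Schulz and Wiygul \cite{CSW}. Eigenvalue optimization was introduced by Fraser and Schoen \cite{FS} and developed equivariantly by Karpukhin, Kusner, McGrath and Stern \cite{KKMS}. It prescribes the topology and the symmetries of the surface, whose shape must then be found by a separate argument. For instance, unconstrained maximizers of genus zero approach the boundary sphere as the number of boundary components grows \cite{GL,KS}.

It is natural to ask which other limits occur. Karpukhin and Noutchegueme \cite{KN} introduced a class of candidates, the \emph{free curve minimal surfaces}, whose smooth pieces meet in pairs along curves on $\partial B^3$. Chen and Osting \cite{CO} extended this notion to allow free boundary components. They computed families of genus zero surfaces whose boundary curves are arranged in rings, and observed that these approach rotationally symmetric free curve minimal surfaces at rate $1/j$, where $j$ is the number of curves in a ring. They point out that this convergence is not proved, and that two of the simplest limits, the \emph{critical drum} and the \emph{cake stand}, have not been desingularized. In this article we solve the desingularization problem for any number of rings.

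We first describe the limit objects, following \cite[Lemma 2.2]{CO}. We use conformal coordinates $(t,\phi)\in\R\times S^1$ on $S^2$ minus its poles. For a closed interval $I\subset\R$, we let $S_I\subset S^2$ be the closure of $I\times S^1$.

\begin{definition}\label{def:stack}
Let $n\geq1$ and $c\in\{0,1,2\}$, with $n+c\geq2$. Let $I$ be a closed interval with endpoints $s_-<s_+$, exactly $c$ of which are finite, and let $s_1<\dots<s_n$ be interior points. A \emph{stack of type $(n,c)$} is the image $\Sigma$ of a continuous map $X=(R(t)e^{i\phi},Z(t))\colon S_I\to\R^3$, with $R>0$ and $Z$ non-decreasing, whose profile $P=(R,Z)$ satisfies:
\begin{enumerate}
\item $R''=R$, $Z''=0$ and $|P'|=R$ away from $s_1,\dots,s_n$;
\item $|P(s_i)|=1$ and $P'(s_i^-)-P'(s_i^+)=a_iP(s_i)$, with $a_i>0$;
\item at a finite endpoint, $|P(s_\pm)|=1$ and $\pm P'(s_\pm)=a_\pm P(s_\pm)$, with $a_\pm>0$;
\item at an infinite endpoint, $R\to0$ and $Z$ is eventually constant.
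\end{enumerate}
The circles $\Gamma_i=X(\{s_i\}\times S^1)\subset\partial B^3$ are the \emph{creases} of $\Sigma$.
\end{definition}

Bounded pieces of the profile generate catenoidal annuli, and unbounded ones generate flat disks. In the terminology of \cite{CO}, type $(2,0)$ is the critical drum, $(1,1)$ the cake stand, $(1,2)$ the wheel and $(3,0)$ the drum stack. Stacks with $c=0$ appear in \cite{KZ,KN}, and the first few with $c>0$ in \cite{CSW,CO}. Our first result classifies them.

\begin{thm}\label{thm:class}
For every $n\geq1$ and $c\in\{0,1,2\}$ with $n+c\geq2$ there is exactly one stack of type $(n,c)$, up to reflection in the horizontal plane.
\end{thm}

Let $G_j\subset O(3)$ be the group of order $2j$ generated by the reflections in two vertical planes meeting at angle $\pi/j$. Our main theorem says that every stack is a limit of smooth surfaces.

\begin{thm}\label{thm:main}
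Let $\Sigma$ be a stack of type $(n,c)$. For all sufficiently large $j$ there is a properly embedded, $G_j$-invariant free boundary minimal surface $\Sigma_j\subset B^3$ of genus zero with $nj+c$ boundary components, such that:
\begin{enumerate}
\item $|\h^2(\Sigma_j)-\h^2(\Sigma)|\leq C/j$, where $C=C(n,c)$;
\item $\Sigma_j\to\Sigma$ as varifolds, and smoothly with multiplicity one on compact subsets of the open ball;
\item the second fundamental forms $A_j$ satisfy, in the sense of measures,
\[
\frac1j\,|A_j|^2\,d\h^2\big|_{\Sigma_j}\ \rightharpoonup\ 4\pi\sum_{i=1}^n\frac{\h^1|_{\Gamma_i}}{\h^1(\Gamma_i)}.
\]
\end{enumerate}
\end{thm}

\begin{cor}
The critical drum and the cake stand are varifold limits of embedded free boundary minimal surfaces of genus zero.
\end{cor}

Desingularizations were previously obtained, by gluing, for the wheel \cite[Theorem 6.1]{CSW} and for $c=0$ with $n$ large \cite{KZ}. The excluded type $(1,0)$ would be the doubly covered disk, which is treated in \cite{FPZ}. For some symmetry types the existence of maximizers is also known from \cite{KKMS}. In those cases the point of Theorem \ref{thm:main} is the identification of the limit.

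\begin{rmk}
The boundary curves of each ring may be centered on either of the two families of mirror meridians of $G_j$, so both prisms and antiprisms are covered. The conclusions hold for every equivariant maximizer of the first Steklov eigenvalue in the classes of Section \ref{sec:spec}. We do not claim that this maximizer is unique for fixed $j$, and we say nothing about other critical points.
\end{rmk}

The article is organized as follows. In Section \ref{sec:prelim} we prove Theorem \ref{thm:class} and characterize each stack as the solution of a one-dimensional maximization problem. In Section \ref{sec:spec} we compare that problem with the Steklov problem on a perforated sphere. In Section \ref{sec:neck} we show that holes cannot shrink and that the necks between them cannot pinch, which yields the surfaces $\Sigma_j$. Their convergence is proved in Section \ref{sec:conv}. The results we quote on Steklov maximizers are stated in Appendix \ref{sec:app}.

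Throughout, $n$ and $c$ are fixed, and $C$ denotes constants depending only on them. For a finite measure $\mu$ we write $|\mu|$ for its mass and set $\Var_\mu(u)=\min_b\int|u-b|^2\,d\mu$.

\section{Preliminary results on stacks}\label{sec:prelim}

\subsection{Geometry of stacks}\label{subs:geom}

Let $P$ be the profile of a stack. On a bounded piece we have $Z'>0$. Indeed, $Z'=0$ would force $R'=\pm R$, and then $|P|$ could not equal one at both ends. Such a piece is therefore an arc of a catenary, which we call a \emph{chord}. There are $n+c-1\geq1$ chords.

The function $\omega=RZ'-ZR'$ is continuous by (2), tends to zero at both ends of $I$ by (3) and (4), and satisfies $\omega'=-RZ$. Since $Z$ is non-decreasing and non-constant, it is first negative and then positive. Hence
\begin{equation}\label{eq:omega}
RZ'-ZR'>0\quad\text{in the interior of }I.
\end{equation}

Write the unit tangent and normal of the profile as $T=(-\sin\Theta,\cos\Theta)$ and $N=(\cos\Theta,\sin\Theta)$, with $|\Theta|\leq\pi/2$. Then $\omega=R\,P\cdot N$. Suppose that a chord starts at latitude $\lambda$, that is at $(\cos\lambda,\sin\lambda)$, and ends at latitude $\hat\lambda$. A hat will always indicate the final endpoint. The angles between the chord and the unit circle are
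\[
\psi=\Theta-\lambda,\qquad \hat\psi=\hat\lambda-\hat\Theta,
\]
and $P\cdot N$ equals $\cos\psi$ and $\cos\hat\psi$ at the respective endpoints. By \eqref{eq:omega}, these angles lie in $(0,\pi/2]$. By continuity of $\omega$, the incoming and outgoing angles at a crease agree. The initial state $(\lambda,\psi)$ of every chord thus belongs to the convex set
\[
\mathcal U=\{\lambda>-\pi/2,\ \ 0<\psi\leq\pi/2,\ \ \lambda+\psi<\pi/2\}.
\]

Conversely, each state in $\mathcal U$ determines a catenary. After a translation of $t$, it is given by
\begin{equation}\label{eq:cat}
R=\varrho\cosh t,\qquad Z=\varrho z,\qquad z=t+z_0 .
\end{equation}
The function $|P|^2$ is strictly convex and unbounded in $t$. The catenary therefore meets the unit circle exactly once more, transversally, and we obtain a smooth map $(\lambda,\psi)\mapsto(\hat\lambda,\hat\psi)$ on $\mathcal U$.

\begin{lem}\label{lem:mono}
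Let $(\lambda_1,\psi_1)\neq(\lambda_2,\psi_2)$ be states in $\mathcal U$ with $\lambda_1\leq\lambda_2$ and $\psi_1\leq\psi_2$. If $\hat\psi_2\leq\pi/2$, then $\hat\lambda_1\leq\hat\lambda_2$ and $\hat\psi_1<\hat\psi_2$.
\end{lem}

\begin{proof}
We compute the differential of the map at a state with $\hat\psi\leq\pi/2$. Along \eqref{eq:cat} we have
\[
\sin\Theta=-\tanh t,\qquad P\cdot N=\varrho(1-z\tanh t),
\]
and $\Theta$ decreases with arclength at the rate $k=1/(\varrho\cosh^2t)$. The set $\{z\tanh t\leq1\}$ is an interval, and it contains both endpoints of the chord. So $P\cdot N\geq0$ on the chord, and there we may define
\[
q=\frac{kZ+\sin\Theta}{k|P|^2+P\cdot N}=\frac{z-\sinh t\cosh t}{\varrho\,D},\qquad
D=2\cosh^2t+z^2-z\sinh t\cosh t .
\]
Direct differentiation gives
\begin{equation}\label{eq:q}
\frac{dq}{dt}=-\frac{(z+\sinh t\cosh t)^2}{\varrho\,D^2}.
\end{equation}
From now on $q,k,\Theta$ denote the values at the initial endpoint. By \eqref{eq:q}, $q>\hat q$. Moreover
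\begin{equation}\label{eq:signs}
\sin\Theta-q\cos\psi=\frac{k\cos\lambda\sin\psi}{k+\cos\psi}>0,\qquad
\hat q\cos\hat\psi-\sin\hat\Theta=\frac{\hat k\cos\hat\lambda\sin\hat\psi}{\hat k+\cos\hat\psi}>0 .
\end{equation}

Move the catenary by vertical translations and dilations, with velocity $V=u(0,1)-vP$. These motions preserve $\Theta$ at corresponding points. To remain on the circle, the initial endpoint moves with velocity $V+\ell T$, where $\ell=(u\sin\lambda-v)/\sin\psi$. Hence $\delta\Theta=-k\ell$ and $\sin\psi\,\delta\lambda=V\cdot N$. The final endpoint is treated in the same way, and we find
\begin{align*}
\sin\psi\,\delta\lambda&=u\sin\Theta-v\cos\psi, &\sin\psi\,\delta\psi&=(k+\cos\psi)(v-uq),\\
\sin\hat\psi\,\delta\hat\lambda&=v\cos\hat\psi-u\sin\hat\Theta, &\sin\hat\psi\,\delta\hat\psi&=(\hat k+\cos\hat\psi)(v-u\hat q).
\end{align*}
By \eqref{eq:signs}, every $(\delta\lambda,\delta\psi)$ arises from some $(u,v)$.

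Suppose that $\delta\lambda,\delta\psi\geq0$ are not both zero. Then $v\geq uq$, so $u(\sin\Theta-q\cos\psi)\geq0$ and $u\geq0$. Since $q>\hat q$ and $(u,v)\neq0$, we get $v>u\hat q$. Hence $\delta\hat\psi>0$, and \eqref{eq:signs} gives $\delta\hat\lambda\geq0$.

Now follow the segment from $(\lambda_2,\psi_2)$ to $(\lambda_1,\psi_1)$. Wherever $\hat\psi\leq\pi/2$, the derivative of $\hat\psi$ along the segment is negative. This condition therefore persists, and the lemma follows by integration.
\end{proof}

\begin{cor}\label{cor:unique}
Up to reflection, there is at most one stack of each type.
\end{cor}

\begin{proof}
If $c=1$, reflect so that the boundary circle is at the top. The first chord has $\psi=\lambda+\pi/2$ if the stack begins with a disk, and $\psi=\pi/2$ otherwise. Its state determines the stack. Two distinct stacks of the same type thus have distinct initial states, which are ordered as in Lemma \ref{lem:mono}. Applying that lemma to each chord in turn, we find that their final states satisfy $\hat\lambda_1\leq\hat\lambda_2$ and $\hat\psi_1<\hat\psi_2$. But either both final states satisfy $\hat\lambda+\hat\psi=\pi/2$ (a disk at the top), or both satisfy $\hat\psi=\pi/2$ (a boundary circle). This is a contradiction.
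\end{proof}

\subsection{A one-dimensional maximization problem}

A \emph{configuration} is a pair $(I,\nu)$. Here $I$ is a non-degenerate closed interval with at most $c$ finite endpoints, and $\nu$ is a finite measure supported on these endpoints and on at most $n$ further points of $I$. We call it \emph{admissible} if, for all $f$ for which the right-hand sides are finite,
\begin{equation}\label{eq:adm}
\Var_\nu(f)\leq\int_I f'^2\,dt,\qquad \int f^2\,d\nu\leq\int_I(f'^2+f^2)\,dt .
\end{equation}
Let $M$ be the supremum of $|\nu|$ over admissible configurations. Testing with $e^{-|t-p|}$ shows that each atom has weight at most $2$. Also $(\R,2\delta_0)$ is admissible. Thus $2\leq M<\infty$.

To a stack we associate the configuration with weights $a_i$ at $s_i$ and $a_\pm$ at the finite endpoints.

\begin{prop}\label{prop:oneD}
There is a stack of type $(n,c)$ whose configuration $(I_*,\nu_*)$ is admissible and has mass $M$. After translations and reflections of $t$, every sequence of admissible configurations with masses tending to $M$ converges to $(I_*,\nu_*)$, in the sense that the endpoints converge and the measures converge weakly.
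\end{prop}

\begin{proof}
\textbf{Step 1: compactness.} In a maximizing sequence, place a heaviest atom at $t=0$. Its weight $a_0$ is bounded away from zero. If there is an atom of weight $a$ at $p\neq0$, the first inequality in \eqref{eq:adm} gives $aa_0/(a+a_0)\leq1/|p|$. Hence no mass escapes to infinity. If $I$ is bounded, the second inequality with $f=1$ gives $|I|\geq|\nu|$, so the intervals do not collapse. A subsequence therefore converges to an admissible configuration $(I,\nu)$ of mass $M$.

By Corollary \ref{cor:unique}, it remains to show that any such maximizer comes from a stack of type $(n,c)$.

\smallskip
\textbf{Step 2: multipliers.} Let $p_1<\dots<p_m$ be the atoms of $\nu$, and put
\[
\kappa_0=\inf_f\frac{\int_If'^2}{\Var_\nu(f)},\qquad \kappa_1=\inf_f\frac{\int_I(f'^2+f^2)}{\int f^2\,d\nu}.
\]
Admissibility means that $\kappa_0,\kappa_1\geq1$. Minimizing first with fixed values at the atoms reduces both problems to eigenvalue problems for irreducible tridiagonal matrices. In particular, the eigenvalues are simple.

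Let $R>0$ realize $\kappa_1$, with $\int R^2d\nu=1$. If $m\geq2$, let $Z$ realize $\kappa_0$, with $\int Z\,d\nu=0$ and $\int Z^2d\nu=1$. By the discrete Sturm theorem, $Z$ changes sign once. Since $Z'(t)=-\kappa_0\int_{\{p<t\}}Z\,d\nu$, we may take $Z$ strictly increasing on $[p_1,p_m]$; it is locally constant outside this interval. If $m=1$, then $\kappa_0=\infty$ and we set $Z=0$.

Adding mass at a point $t$ changes $\kappa_0$ and $\kappa_1$ at the rates $-\kappa_0Z(t)^2$ and $-\kappa_1R(t)^2$. Lengthening a gap $(p_l,p_{l+1})$ changes them at the rates $-Z'^2$ and $R^2-R'^2$, both of which are constant on the gap. Scaling $\nu$ down increases both eigenvalues, so the Lagrange multiplier rule for inequality constraints applies. It gives $A,B\geq0$, with $A=0$ unless $\kappa_0=1$ and $B=0$ unless $\kappa_1=1$, such that
\begin{equation}\label{eq:kkt}
W:=AZ^2+BR^2=1\ \text{ at all atoms},\qquad B(R^2-R'^2)=AZ'^2\ \text{ on all gaps}.
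\end{equation}
Suppose moreover that the class of configurations permits a new atom at a given point $t$. Including its weight as one more non-negative variable, we can choose the multipliers so that also
\begin{equation}\label{eq:kkt2}
W(t)\geq1 .
\end{equation}

If $m=1$, then \eqref{eq:kkt} gives $B>0$. If $m\geq2$, both multipliers are positive. Indeed, $B=0$ would force $A=0$, contradicting $W(p_1)=1$. If $A=0$, then $R'=\pm R$ on a gap, although $R$ takes the same value at its two ends.

It follows that $W<1$ on $I\setminus\{p_1,\dots,p_m\}$. Indeed, $W$ is strictly convex on each gap. Outside $[p_1,p_m]$, the function $Z$ is locally constant and $R$ decreases strictly away from the atoms. By \eqref{eq:kkt2}, no new atom can be permitted. Hence $\nu$ has exactly $n$ interior atoms, and every finite endpoint is an atom.

\smallskip
\textbf{Step 3: the number of finite endpoints.} Suppose that $I$ has fewer than $c$ finite endpoints, and that, say, its right end is infinite. For small $a>0$ put $L=a^{-1/2}$. Cut $I$ at $p_m+L$ and place an atom of weight $a$ there. On the tail $[p_m,p_m+L]$ we have, for all $f$ and all constants $b$,
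\begin{align*}
a\,(f(p_m+L)-b)^2&\leq a'(f(p_m)-b)^2+\int_{p_m}^{p_m+L}f'^2,\\
\int_{p_m}^{p_m+L}(f'^2+f^2)-a\,f(p_m+L)^2&\geq(1-a'')f(p_m)^2,
\end{align*}
where
\[
a'=\frac{a}{1-aL},\qquad a''=\frac{(1+a)(1-\tanh L)}{1-a\tanh L}.
\]
On an infinite tail, the least value of $\int(f'^2+f^2)$ is $f(p_m)^2$. So the new configuration, which has mass $|\nu|+a$, is admissible whenever
\[
\kappa_0(I,\nu+a'\delta_{p_m})\geq1\qquad\text{and}\qquad\kappa_1(I,\nu+a''\delta_{p_m})\geq1 .
\]
The same is true after varying the weights and gaps of $\nu$.

The functions $a'$ and $a''$ are $C^1$ in $a\geq0$, with derivatives $1$ and $0$ at $a=0$. The multiplier rule now gives \eqref{eq:kkt} together with $AZ(p_m)^2\geq1$. This is impossible, because $W(p_m)=1$ and $B>0$.

Hence $I$ has $c$ finite endpoints and $m=n+c\geq2$. Then $A,B>0$ and $\kappa_0=\kappa_1=1$. The Euler--Lagrange equations of $R$ and $Z$, together with \eqref{eq:kkt}, say that $(\sqrt B\,R,\sqrt A\,Z)$ is the profile of a stack with configuration $(I,\nu)$.
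\end{proof}

Theorem \ref{thm:class} follows from Corollary \ref{cor:unique} and Proposition \ref{prop:oneD}. From now on, $\Sigma$, $X$, $P=(R,Z)$, $s_i$ and $a_i$ refer to this stack. We continue $P$ analytically a little beyond the finite endpoints of $I_*$. Integration by parts gives
\begin{equation}\label{eq:energy}
\int Z\,d\nu_*=0,\qquad \int_{I_*}Z'^2=\int Z^2d\nu_*,\qquad \int_{I_*}(R'^2+R^2)=\int R^2d\nu_* .
\end{equation}
Since $X$ is conformal and $|P|=1$ at the atoms, it follows that $\h^2(\Sigma)=\pi M$.

\section{Spectral analysis}\label{sec:spec}

Let $G_j$ act on $S^2$ by $\phi\mapsto\pm\phi+2\pi k/j$, and put $w=e^{t+i\phi}$. Fix $\epsilon_1,\dots,\epsilon_n\in\{0,1\}$. For $t_i\in\R$ and $0<\rho_i<\sin(\pi/j)$, the $i$-th \emph{ring} is the $G_j$-orbit of the disk
\[
\{|w-w_i|<\rho_i|w_i|\},\qquad |w_i|=e^{t_i},\quad \arg w_i=\pi\epsilon_i/j .
\]
It consists of $j$ disks with disjoint closures. For $j\geq7$ it lies in the band $|t-t_i|<\delta$, where $\delta=2\pi/j$.

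Let $\mathfrak D_j$ be the class of surfaces $\Omega$ obtained from some $S_I$, where $I$ has exactly $c$ finite endpoints, by removing $n$ such rings whose closures are disjoint and lie in the interior of $S_I$. No order is imposed on the $t_i$.

Given a measure $\mu$ on $\partial\Omega$ with smooth positive density, the first Steklov eigenvalue $\sigma_1(\Omega,\mu)$ is the largest $\sigma$ such that $\sigma\Var_\mu(u)\leq\int_\Omega|\nabla u|^2$ for all $u$. We call $(\Omega,\mu)$ a \emph{normalized pair} if $\Omega\in\mathfrak D_j$, $\mu$ is $G_j$-invariant and $\sigma_1(\Omega,\mu)=1$. We set
\[
\Lambda_j=\sup\{|\mu|:\ (\Omega,\mu)\text{ is a normalized pair}\}.
\]
By scaling, this is the supremum of $\sigma_1|\mu|$ over all $\Omega\in\mathfrak D_j$ and all invariant $\mu$.

\begin{lem}\label{lem:upper}
For large $j$ we have $\Lambda_j\leq2\pi M+C/j$.

Moreover, let $(\Omega_j,\mu_j)$ be normalized pairs with $j\to\infty$ and $|\mu_j|\to2\pi M$. Then, after translations and reflections of $t$ and a relabelling of the rings, the intervals converge to $I_*$, we have $t_i\to s_i$, and $\mu_j\rightharpoonup\nu_*\otimes d\phi$.
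\end{lem}

\begin{proof}
Let $(\Omega,\mu)$ be a normalized pair. We may assume that $|\mu|\geq2\pi$. We collapse the bands containing the rings. Put
\[
J=\bigcup_i[t_i-\delta,t_i+\delta],\qquad \chi(t)=\int_0^t\mathbf 1_{\R\setminus J},\qquad I'=\chi(I),
\]
and let $\nu$ be the push-forward of $\mu/2\pi$ under $\chi\circ t$. Then $(I',\nu)$ is a configuration.

The test function $f(\chi(t))$ gives $\Var_\nu(f)\leq\int_{I'}f'^2$. The function $f(\chi(t))e^{i\phi}$ has zero $\mu$-mean by invariance, and gives
\[
\int f^2d\nu\leq\int_{I'}(f'^2+f^2)+2n\delta\sup f^2 .
\]
If $I'$ is bounded, the choice $f=1$ shows that $|I'|\geq1-2n\delta\geq1/2$. So in all cases $\sup f^2\leq C\int_{I'}(f'^2+f^2)$. Hence $(I',\nu/(1+C/j))$ is admissible, which proves the upper bound.

For the second assertion, apply Proposition \ref{prop:oneD} and use $|\chi(t)-t|\leq2n\delta$. The $n$ distinct interior atoms of $\nu_*$ account for all $n$ rings. Finally, any weak limit of $G_j$-invariant measures, as $j\to\infty$, is rotationally invariant.
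\end{proof}

The matching lower bound is a homogenization estimate in the spirit of \cite{GL}, with holes placed along curves.

\begin{lem}\label{lem:lower}
For large $j$ we have $\Lambda_j\geq2\pi M-C/j$.
\end{lem}

\begin{proof}
Cut $S_{I_*}$ along each circle $t=s_i$ and insert a band of width $2\delta$. From the middle of each band remove a ring with $\rho_i=1/j$. This gives some $\Omega\in\mathfrak D_j$. Let $\mu=a_\pm d\phi$ on the end circles. On the boundary of the $i$-th ring, let $\mu$ be the multiple of arclength, for the metric $dt^2+d\phi^2$, with total mass $2\pi a_i$. Then $|\mu|=2\pi M$.

Given a smooth function $u$ on $\Omega$, let $E_1$ be its Dirichlet energy in the bands and $E_0$ its energy elsewhere. Divide each band into $j$ congruent cells, each centered at a hole. After dilation by $j$, the cells converge smoothly to a rectangle with an interior disk removed. The Poincar\'e and trace inequalities therefore hold on them with uniform constants. Let $m_i(\phi)$ be the step function given by the means of $u$ on the cells of the $i$-th band. Summing over the cells, we get
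\begin{equation}\label{eq:cell}
\int_{\text{ring }i}|u-m_i|^2d\mu+\sum_\pm\int_{S^1}|u(t_i\pm\delta,\phi)-m_i(\phi)|^2d\phi\leq\frac Cj E_1 .
\end{equation}

After deleting the bands, $u$ becomes a function on $I_*\times S^1$ with jumps $h_i(\phi)$ at $t=s_i$. By \eqref{eq:cell}, $\|h_i\|_{L^2}^2\leq CE_1/j$. Remove the jumps by setting
\[
v=u-\sum_i\eta_i(t)h_i(\phi).
\]
Here $\eta_i$ is a fixed function supported on a short interval to the right of $s_i$, on which it decreases linearly from $1$ to $0$.

Let $\bar v(t)$ be the mean of $v$ in $\phi$, and consider the seminorm
\[
\|v\|^2=\int_{I_*\times S^1}\big(|\partial_tv|^2+|v-\bar v|^2\big)\,dt\,d\phi .
\]
Wirtinger's inequality gives $\|v\|\leq E_0^{1/2}+C(E_1/j)^{1/2}$. Apply the first inequality in \eqref{eq:adm} to $\bar v$, and the second to $v(\cdot,\phi)-\bar v$ for each $\phi$. This yields $\Var_{\nu_*\otimes d\phi}(v)\leq\|v\|^2$.

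Each hole in the $i$-th ring has $\mu$-mass $2\pi a_i/j$, which equals the $a_i\,d\phi$-mass of the angular interval of its cell. Hence \eqref{eq:cell} implies
\[
\Var_\mu(u)^{1/2}\leq\Var_{\nu_*\otimes d\phi}(v)^{1/2}+C(E_1/j)^{1/2}\leq E_0^{1/2}+C(E_1/j)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $\Var_\mu(u)\leq(1+C/j)(E_0+E_1)$. Thus $\sigma_1(\Omega,\mu)\geq(1+C/j)^{-1}$.
\end{proof}

\section{Neck analysis}\label{sec:neck}

For large $j$, the two preceding lemmas control the position and the mass of each ring of an almost maximizing pair. Two degenerations are still possible: a ring could shrink to points, or the necks between its holes could close. We exclude both.

\begin{prop}\label{prop:neck}
Let $j$ be sufficiently large, and let $(\Omega^k,\mu^k)$ be normalized pairs in $\mathfrak D_j$ with $|\mu^k|\to\Lambda_j$. After translations and reflections of $t$, a subsequence of $\Omega^k$ converges to a member of $\mathfrak D_j$.
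\end{prop}

\begin{proof}
By Lemmas \ref{lem:upper} and \ref{lem:lower}, if $j$ and then $k$ are large, the endpoints, the ring positions and the corresponding masses are as close as we like to those of $\nu_*\otimes d\phi$. In particular, the rings stay in a bounded range of $t$, away from each other and from the end circles, and their masses are bounded below.

Fix $j$ and pass to a subsequence along which the endpoints and the $t_i$ converge, the radii tend to $\rho_i\in[0,\sin(\pi/j)]$, and $\mu^k\rightharpoonup\mu$. Let $I$ be the limit interval.

The measure $\mu$ has no atoms, by a standard capacity argument (cf.\ \cite{Ko}). An atom is not a pole, so invariance provides a second atom. There are functions of arbitrarily small Dirichlet energy that equal $1$ near the first atom and $0$ near the second. This contradicts $\sigma_1(\Omega^k,\mu^k)=1$ for large $k$. Since each ring has positive mass in the limit, we conclude that $\rho_i>0$.

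Suppose that $\rho_i=\sin(\pi/j)$ for some $i$. The closed disks of this ring form a necklace, whose complement in $S^2$ has two components $U_-$ and $U_+$. We label them so that $U_-\subset\{t<t_i+\delta\}$ and $U_+\subset\{t>t_i-\delta\}$. Their closures cover the support of $\mu$ and meet only at the $j$ points of tangency.

Let $F$ be a Lipschitz function, and let $\xi$ be a logarithmic cut-off vanishing near the points of tangency. For large $k$, the function equal to $\xi F$ on one side of the ring and to zero on the other is a test function on $\Omega^k$. Let $k\to\infty$, and then let $\xi\to1$ with $\int|\nabla\xi|^2\to0$. Since $\mu$ has no atoms, we obtain
\begin{equation}\label{eq:side}
\Var_\mu\big(F\mathbf 1_{\overline{U_\pm}}\big)\leq\int_{U_\pm\cap S_I}|\nabla F|^2 .
\end{equation}

Taking $F=1$ shows that one side carries no mass, say $\mu(\overline{U_+})=0$. Now apply \eqref{eq:side} on $U_-$ to $F=R(t)e^{i\phi}$, which has zero mean. This gives
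\[
\int R^2\,d\mu\leq2\pi\int_{I\cap\{t<t_i+\delta\}}(R'^2+R^2)\,dt .
\]
If this happened for arbitrarily large $j$, we would obtain in the limit
\[
\int R^2\,d\nu_*\leq\int_{I_*\cap\{t<s_i\}}(R'^2+R^2)\,dt .
\]
This contradicts \eqref{eq:energy}, because $s_i$ is an interior point of $I_*$ and $R>0$. The case $\mu(\overline{U_-})=0$ is symmetric.
\end{proof}

\begin{prop}\label{prop:exist}
For large $j$, the supremum $\Lambda_j$ is attained. For any maximizing pair $(\Omega_j,\mu_j)$, there is a conformal embedding $x_j\colon\Omega_j\to B^3$ by first Steklov eigenfunctions, equivariant for the standard actions of $G_j$. Its image $\Sigma_j$ is a free boundary minimal surface of area $\Lambda_j/2$, and $\mu_j$ is the arclength measure of $\partial\Sigma_j$.
\end{prop}

\begin{proof}
Let $\Omega_j$ be a limit given by Proposition \ref{prop:neck}. It is identified with $\Omega^k$ by equivariant diffeomorphisms tending to the identity in $C^1$. These change Dirichlet energies by factors tending to one. So the supremum of $\sigma_1|\mu|$ over invariant measures on $\partial\Omega_j$ equals $\Lambda_j$. By Lemma \ref{lem:lower} this exceeds $2\pi$, so it is attained by Theorem \ref{thm:quoted}(1).

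We claim that a maximizing pair is maximal among \emph{all} invariant metrics on $\Omega_j$. By Koebe's theorem, any such metric is conformal to a complement of round disks in $S^2$, uniquely up to M\"obius transformations. Hence $G_j$ acts on $S^2$ by conformal and anticonformal maps, which after conjugation are isometries. This action is topologically conjugate to the original one, as one sees by coning over the removed disks. It is therefore the standard action in suitable coordinates. Each removed disk is centered at a pole or on a mirror meridian of the same family as before. The uniformized surface thus belongs to $\mathfrak D_j$, which proves the claim.

Parts (2) and (3) of Theorem \ref{thm:quoted} now give the embedding $x_j$, equivariant for some representation $\tau\colon G_j\to O(3)$. Since $\sigma_1=1$ and $x_j$ is conformal, $\mu_j$ is the induced arclength, and
\[
2\h^2(\Sigma_j)=\int_{\Omega_j}|\nabla x_j|^2=\int|x_j|^2d\mu_j=\Lambda_j .
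\]

It remains to identify $\tau$. The map $x_j/|x_j|$ is an equivariant topological embedding into $S^2$. So $\tau$ is faithful and respects orientation characters. In particular, the rotation $\phi\mapsto\phi+2\pi/j$ is sent to a rotation of order $j$, with some angle $\theta$.

A circle $\{t=t_0\}\subset\Omega_j$ is mapped to an invariant Jordan curve, which avoids the axis of this rotation. Its winding number about the axis is $0$ or $\pm1$. By equivariance, it also equals $j\theta'/2\pi$ for some $\theta'\equiv\theta$ modulo $2\pi$. Hence $\theta=\pm2\pi/j$.

Finally, $\phi\mapsto-\phi$ is sent to an orientation-reversing involution that conjugates this rotation to its inverse. It is therefore the reflection in a plane containing the axis. After composing $x_j$ with an isometry, $\tau$ is standard.
\end{proof}

\section{Geometric convergence}\label{sec:conv}

The bounds on the radii in Proposition \ref{prop:neck} are not uniform in $j$. A priori, a limit of the maps $x_j$ could therefore jump across a ring, or fail to reach the sphere there. To exclude this, we use the fact that the components of $X$ are almost first eigenfunctions on $\Omega_j$. This way of using almost optimal test functions comes from the stability arguments of \cite{KNPS,KS}.

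\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma_j$ be as in Proposition \ref{prop:exist}. Assertion (1) follows from Lemmas \ref{lem:upper} and \ref{lem:lower}, since $\h^2(\Sigma)=\pi M$.

Normalize $\Omega_j$ as in Lemma \ref{lem:upper}. Reflect $\Sigma_j$ in the horizontal plane, if necessary, so that its height function satisfies $\int x_j^3Z\,d\mu_j\geq0$. It suffices to prove (2) and (3) along a subsequence of any given subsequence.

The maps $x_j$ are harmonic, bounded by one, and have bounded energy. A subsequence therefore converges smoothly on compact subsets of $S_{I_*}$ that avoid the circles $t=s_i$ and $t=s_\pm$. By equivariance, the limit has the form
\[
\widetilde X=(\widetilde R(t)e^{i\phi},\widetilde Z(t)),
\]
with $\widetilde R$ real. It is conformal and harmonic on each piece. In particular $\widetilde R''=\widetilde R$ and $\widetilde Z''=0$, so $\widetilde X$ has one-sided limits at every circle.

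\smallskip
\textbf{Step 1: $X$ almost solves the eigenvalue equation.} The quadratic form
\[
Q_j(v)=\int_{\Omega_j}|\nabla v|^2-\Var_{\mu_j}(v)
\]
is non-negative on $\R^3$-valued maps. By \eqref{eq:energy} and Lemma \ref{lem:upper}, we have $Q_j(X)\to0$ and $\int X\,d\mu_j\to0$. The Cauchy--Schwarz inequality for $Q_j$ then gives
\begin{equation}\label{eq:almost}
\int_{\Omega_j}\nabla X\cdot\nabla v_j-\int X\cdot v_j\,d\mu_j\to0
\end{equation}
for every uniformly bounded sequence $v_j$ with bounded energy.

\smallskip
\textbf{Step 2: the limit does not jump.} Fix $i$, and let $\eta(t)$ be a cut-off equal to one near $s_i$ whose support contains no other atom of $\nu_*$. Put
\[
f_j(t,\phi)=\big|x_j(t,\phi)-\widetilde X(s_i^+,\phi)\big|.
\]
These functions are bounded, with bounded energy, on the support of $\eta$. Away from $t=s_i$ they converge to a function $f(t)$ with $f(s_i^+)=0$. We may assume that $\frac1{2\pi}\int\eta f_j\,d\mu_j$ converges to some number $d$.

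For $b=(b_1,b_2)\in\R^2$, apply \eqref{eq:almost} to $v_j=\eta f_j\,(b_1e^{i\phi},b_2)$. Since $X$ is Lipschitz, the band $|t-s_i|<\varepsilon$ contributes $O(\sqrt\varepsilon)$ to the first integral, uniformly in $j$. Outside this band $v_j$ converges weakly in $W^{1,2}$. We may therefore pass to the limit and integrate by parts on each side of $s_i$, where $X$ is harmonic. As $b$ is arbitrary, we obtain
\[
f(s_i^-)\,P'(s_i^-)=d\,P(s_i).
\]
By \eqref{eq:omega}, the vectors $P'(s_i^-)$ and $P(s_i)$ are linearly independent. Hence $f(s_i^-)=0$ and $d=0$. In other words, $\widetilde X$ is continuous across $t=s_i$, and
\begin{equation}\label{eq:trace}
\int\eta\,\big|x_j-\widetilde X(s_i,\phi)\big|\,d\mu_j\to0 .
\end{equation}

At a finite endpoint we use the one-sided limit of $\widetilde X$ to define $f_j$. The same computation gives $0=d\,P(s_\pm)$, so \eqref{eq:trace} holds there as well. Since $|x_j|=1$ on $\partial\Omega_j$ and all the weights are positive, it follows that $|\widetilde X|=1$ on all these circles.

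\smallskip
\textbf{Step 3: identification of the limit.} For smooth $v$, the eigenvalue equation reads
\[
\int_{\Omega_j}\nabla x_j\cdot\nabla v=\int x_j\cdot v\,d\mu_j .
\]
We pass to the limit on the left as in Step 2, and on the right by \eqref{eq:trace}. We find that $\widetilde R$ and $\widetilde Z$ satisfy the same linear equations, jump conditions and endpoint conditions as $R$ and $Z$. These determine each function up to a factor, so $\widetilde R=\alpha R$ and $\widetilde Z=\beta Z$.

On a chord we have $R^2-R'^2=Z'^2>0$, so conformality of $\widetilde X$ gives $\alpha^2=\beta^2$. Since $|\widetilde X|=1$ on the creases, $\alpha^2=\beta^2=1$. Our normalization gives $\beta=1$, and the sign of $\alpha$ does not affect the image. Thus $\widetilde X$ parametrizes $\Sigma$.

Let $K\subset S_{I_*}$ be a compact set avoiding the circles. Then $x_j|_K\to\widetilde X|_K$ smoothly. By (1), the area of the rest of $\Sigma_j$ tends to $\h^2(\Sigma\setminus\widetilde X(K))$, which is as small as we like. So $\Sigma_j\to\Sigma$ as varifolds. By \eqref{eq:omega}, $\Sigma$ is a radial graph, and hence is smoothly embedded with multiplicity one in the open ball. Allard's regularity theorem completes the proof of (2).

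\smallskip
\textbf{Step 4: total curvature.} For small $\varepsilon>0$, let
\[
N_{i,j}=x_j\big(\Omega_j\cap\{|t-s_i|\leq\varepsilon\}\big).
\]
For large $j$ this is an annulus with $j$ holes, so its Euler characteristic is $-j$. Along $\partial\Sigma_j$ the geodesic curvature equals one, and the total length is bounded. The curves $t=s_i\pm\varepsilon$ converge smoothly. Since $|A_j|^2$ is minus twice the Gauss curvature, the Gauss--Bonnet theorem gives
\[
\int_{N_{i,j}}|A_j|^2\,d\h^2=4\pi j+O(1),\qquad \int_{\Sigma_j\setminus\bigcup_iN_{i,j}}|A_j|^2\,d\h^2=O(1).
\]

Any weak limit of $j^{-1}|A_j|^2d\h^2|_{N_{i,j}}$ therefore has mass $4\pi$ and does not depend on $\varepsilon$. It is rotationally invariant, and by (2) it is supported on $\partial B^3$.

The $j$ holes of $N_{i,j}$ are congruent under rotations and have length $O(1/j)$. By \eqref{eq:trace}, the height $x_j^3$ thus converges to $Z(s_i)$ uniformly on their boundaries. By the maximum principle, $|x_j^3-Z(s_i)|\leq C\varepsilon+o(1)$ on $N_{i,j}$. Hence the limit measure is supported on $\Gamma_i$, which proves (3).
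\end{proof}

\appendix

\section{Equivariant Steklov maximizers}\label{sec:app}

We collect the known results used in Proposition \ref{prop:exist}. Write $\bar\sigma_1$ for the product of the first non-zero Steklov eigenvalue and the boundary length. It depends on a metric only through its conformal class and its boundary arclength measure.

\begin{thm}\label{thm:quoted}
Let a finite group $G$ act by isometries on a compact connected Riemannian surface $\Omega$ with non-empty boundary.
\begin{enumerate}
\item If the supremum of $\bar\sigma_1$ over the $G$-invariant metrics in the given conformal class exceeds $2\pi$, then it is attained by a smooth $G$-invariant metric.
\item Suppose that a smooth metric with $\sigma_1=1$ maximizes $\bar\sigma_1$ among all $G$-invariant metrics. Then there are linearly independent first eigenfunctions defining a branched conformal free boundary minimal immersion $x\colon\Omega\to B^d$, equivariant for an orthogonal representation of $G$.
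\item Suppose that $\Omega$ has genus zero and at least two boundary components. Then any branched conformal free boundary minimal immersion $\Omega\to B^d$ by linearly independent first eigenfunctions has $d=3$ and is an embedding. Its image avoids the origin and meets each ray from the origin at most once.
\end{enumerate}
\end{thm}

Part (1) is due to Petrides \cite{Pe} for trivial $G$. The equivariant version is proved in \cite{KKMS} and \cite{Vi}. Part (2) is the equivariant form \cite{KKMS} of \cite[Proposition 5.2]{FS}, in which the eigenfunctions given by the separation argument are replaced by their $G$-orbits. Part (3) is \cite[Theorem 2.3 and Proposition 8.1]{FS}.

\end{document}
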